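\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{example}[dfn]{Example}
\newtheorem{assumption}[dfn]{Assumption}
\newtheorem{notation}[dfn]{Notation}

\newcommand{\Ends}{\operatorname{Ends}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Capa}{\operatorname{cap}}
\def\R{{\mathbb R}}
\def\la{\lambda}
\def\eps{\epsilon}
\def\Si{\Sigma}
\def\Ga{\Gamma}
\def\ol{\overline}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cD{{\mathcal D}}
\def\cY{{\mathcal Y}}

\begin{document}

\title{The energy spectrum of harmonic functions on manifolds with infinitely many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen Kapovich's compactness theorem for harmonic functions with values $0$ and $1$ on the ends of a manifold. We give a sharp lower bound for their energy. For a cocompact group action we show that the energies form a well-ordered set of type $\omega^\omega$, each value being taken on finitely many orbits. The first accumulation point is twice the least energy, and the rate of accumulation is governed by the entropy of Brownian motion.
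\end{abstract}

\section{Introduction}

Gromov \cite[Pages 228--230]{Gromov} observed that Stallings' theorem can be proved by minimizing energy among the harmonic functions which equal $0$ or $1$ at each end of a manifold. The analytic input is a compactness theorem, established by Kapovich \cite{Kap}, which guarantees that the least energy is positive and is attained. In this paper we describe the set of all the energies.

Let $M$ be a complete connected Riemannian manifold with at least two ends, and let $\la_1(M)$ be the bottom of its spectrum. A {\em cut} is a clopen subset $A\subset\Ends(M)$ such that $A$ and its complement $A^*$ are nonempty. If $M$ has bounded geometry and $\la_1(M)>0$, the indicator function $1_A$ has a unique continuous extension $h_A$ to $\ol M=M\cup\Ends(M)$ which is harmonic on $M$. These extensions form a space $H(M)$, with the topology of locally uniform convergence. We write
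$$
E(A)=E(h_A)=\int_M|\nabla h_A|^2 .
$$

\begin{dfn}
The {\em energy spectrum} of $M$ is the set $\Si=E(H(M))$. The {\em energy gap} is $e(M)=\inf\Si$.
\end{dfn}

Kapovich assumes that $M$ has bounded geometry and is covered by $R$-balls, each with at least three unbounded complementary components. He proves that $e(M)\ge\mu>0$, with $\mu$ depending on $R$, $\la_1(M)$ and the geometry. If a group $G$ acts isometrically and cocompactly, he proves that $E$ has compact sublevel sets in $H(M)/G$, and that only finitely many orbits have energy less than $e(M)+\mu/2$. Another treatment of the gap and of the existence of a minimizer, following Kleiner and based on coarea estimates, is in \cite[Chapter 21]{DK}.

Call a smooth function $\varphi$ on $M$ {\em adapted} to $A$ if $d\varphi$ has compact support and $\varphi$ extends continuously to $\ol M$ by $1_A$. Let $\Capa(A)$ be the infimum of the energies of such functions. It is defined on every $M$, and equals $E(A)$ in the setting above. Let $a(A)$ be the infimum of $\Area(\partial\Omega)$ over the closed regions $\Omega\subset M$ with smooth compact boundary whose set of ends is $A$. Our main result is

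\begin{thm}\label{main}
1. For every complete $M$ and every cut $A$,
$$
\Capa(A)\ge\frac1\pi\sqrt{\la_1(M)}\;a(A),
$$
and the constant $1/\pi$ is sharp. If $M$ has bounded geometry and $\la_1(M)>0$, then $e(M)\ge c_0\sqrt{\la_1(M)}$, where $c_0>0$ depends only on the geometry.

\smallskip\noindent
Suppose now that $M$ has infinitely many ends and that a group $G$ acts on it isometrically and cocompactly.

\smallskip
2. The function $E:H(M)/G\to\R$ is finite-to-one, and its image $\Si$ is well-ordered, of order type $\omega^\omega$. In particular, $E$ attains a minimum on every nonempty subset of $H(M)$.

3. The closure of $\Si$ is the additive semigroup generated by $\Si$. For each $k\ge1$, the part of $\Si$ below $(k+1)e(M)$ has order type $\omega^k$. The number of orbits of energy $\le T$ is finite if and only if $T<2e(M)$.
\end{thm}

Parts 2 and 3 come from the following strong form of compactness, in which no energy is lost in the limit. Fix a point $o\in M$.

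\begin{thm}\label{compact}
(Compactness theorem.) Let $M$ and $G$ be as in Part 2, and let $(A_n)$ be a sequence of cuts of bounded energy. After passing to a subsequence, there are cuts $B_1,\dots,B_l$ with $l\ge1$, integers $\nu_n$, and elements $g_{n,i}\in G$ with $d(g_{n,i}o,g_{n,j}o)\to\infty$ for $i\ne j$, such that:

1. $h_{A_n}=\nu_n+\sum_{i=1}^l h_{B_i}\circ g_{n,i}^{-1}$ for every $n$.

2. $h_{A_n}\circ g_{n,i}\to h_{B_i}$ in $H(M)$ for every $i$.

3. $E(A_n)\to\sum_i E(B_i)$. If $l=1$, all the $A_n$ lie in one orbit. If $l\ge2$, then $E(A_n)<\sum_iE(B_i)$ for every $n$.
\end{thm}

{\em Sketch of the proof.} The spectral gap confines the set $\{1/3\le h_{A_n}\le2/3\}$ to a bounded number of balls. These gather into groups which drift apart, and each group determines a cut by itself. The function $h_{A_n}$ is then exactly the sum of the corresponding harmonic functions, up to a constant, and their differentials become orthogonal. On the other hand, energy is strictly subadditive under symmetric difference of cuts. Therefore a limit of energies can only be approached from below, which is the reason for the well-ordering.

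\medskip
We can also say how fast the energies accumulate. Suppose that $G$ is discrete and acts freely. Let $V=\Vol(M/G)$, and let $\beta>0$ be the Kaimanovich entropy of $M$ (see \S\ref{green}). For $s\in\Si$ set
$$
m(s)=\sum_{[A]:\,E(A)=s}\frac1{|G_A|},
$$
where $[A]$ runs over orbits and $G_A$ is the finite stabilizer of $A$. Let $\Si'$ be the set of accumulation points of $\Si$.

\begin{thm}\label{count}
(Counting theorem.) Let $\tau$ be an isolated point of $\Si'$, for instance $\tau=2e(M)$. Fix $\delta>0$ with $[\tau-\delta,\tau)\cap\Si'=\emptyset$. As $\eps\to0$, the number of orbits with $\tau-\delta\le E(A)\le\tau-\eps$ lies between two positive multiples of $1/\eps$. Summing over these orbits,
$$
\sum_{[A]}\frac{\tau-E(A)}{|G_A|}\ \sim\ \frac{2}{\beta V}\Big(\sum_{s,t\in\Si,\ s+t=\tau}s\,t\,m(s)\,m(t)\Big)\log\frac1\eps .
$$
\end{thm}

For example, let $G$ be torsion-free, put $e=e(M)$, and let $E_1\le E_2\le\dots$ be the energies of the orbits below $2e$. Then $2e-E_k$ is comparable to $1/k$, and
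$$
\sum_{k\le n}(2e-E_k)\sim\frac{2e^2m(e)^2}{\beta V}\log n .
$$
We do not assert that $k(2e-E_k)$ converges. In \S\ref{tree} we use the well-ordering to extend Gromov's tree from the least energy to every energy level.

\medskip
{\bf Earlier work.} Part 1 of Theorem \ref{main} is in the spirit of the inequalities of Cheeger and Maz'ya \cite{Mazya}. Part 2 has the same form as the J{\o}rgensen--Thurston theorem on volumes of hyperbolic $3$-manifolds \cite{Thurston} and the Fujiwara--Sela theorem on growth rates \cite{FS}; we use neither. Theorem \ref{compact} is a statement of concentration-compactness type. Its proof borrows from \cite[\S3]{Kap} the grouping of balls and the use of connectivity outside each group. A combinatorial relative is the finiteness of tight cuts in \cite{TW}. Comparing two harmonic functions through their minimum is Gromov's device, and the quantity $c(A,B)$ below corresponds to the effective conductance measure discussed in \cite{Geo}. That the Green function decays at the rate of the entropy is known for random walks \cite{BP,BHM}; we prove the version that we need.

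\section{Preliminaries}\label{prelim}

We write $\la=\la_1(M)$, $E(u,v)=\int_M\langle\nabla u,\nabla v\rangle$ and $W=W^{1,2}(M)$. The closed $r$-ball about $x$ is $D(x,r)$. By completeness, $C_c^\infty(M)$ is dense in $W$, so
\begin{equation}\label{poincare}
\la\int_Mv^2\le E(v),\qquad v\in W.
\end{equation}
{\em Bounded geometry} means a two-sided bound on sectional curvature and a positive lower bound on the injectivity radius. The {\em geometry} of $M$ refers to these bounds and the dimension. We use three known results.

\medskip
{\bf Gradient estimate} (Cheng--Yau, see \cite[Chapter I]{SY}). If $M$ has bounded geometry and $u$ is positive and harmonic on $D(x,1)$, then $|\nabla u(x)|\le C_0u(x)$, where $C_0$ depends only on the geometry.

\begin{thm}[\cite{KW}; see {\cite[\S5]{Kap}} for this form]
Suppose that $M$ has bounded geometry and $\la>0$. For each clopen $A\subset\Ends(M)$, the function $1_A$ has a unique continuous extension $h_A:\ol M\to[0,1]$ which is harmonic on $M$. Moreover, $h_A-\varphi\in W$ for every $\varphi$ adapted to $A$.
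\end{thm}

\begin{thm}[\cite{Pittet} and Cheeger's inequality; see {\cite[\S2]{Kap}}]
If $M$ has infinitely many ends and a cocompact group of isometries, then it has bounded geometry and $\la>0$.
\end{thm}

For the rest of this section, $M$ has bounded geometry and $\la>0$. Since $h_A$ is harmonic and has finite energy,
\begin{equation}\label{orth}
E(h_A,v)=0,\qquad v\in W.
\end{equation}
Hence $E(A)=\Capa(A)$. By the maximum principle, linear equalities and inequalities between indicator functions and constants pass to the harmonic extensions. For a cut $A$ we have $0<h_A<1$ on $M$, and $\min(h_A,1-h_A)$ lies in $W$ and tends to $0$ at infinity.

\begin{notation}
For disjoint clopen sets $A,B$ put $c(A,B)=-E(h_A,h_B)$.
\end{notation}

The function $c$ is symmetric and is additive in each variable. Also $E(A)=c(A,A^*)$, and for disjoint $A,B$,
\begin{equation}\label{union}
E(A\cup B)=E(A)+E(B)-2c(A,B).
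\end{equation}

\begin{lem}\label{positive}
If $A,B$ are disjoint cuts, then $c(A,B)>0$.
\end{lem}
\begin{proof}
The positive function $v=\min(h_A,h_B)$ has finite energy and is at most $\min(h_A,1-h_A)$. So $v\in W$. Since $|h_A-h_B|=h_A+h_B-2v$, equation (\ref{orth}) gives
$$
E(h_A-h_B)=E(|h_A-h_B|)=E(h_A+h_B)+4E(v).
$$
Thus $c(A,B)=E(v)$, which is positive by (\ref{poincare}).
\end{proof}

The {\em corners} of two cuts $A,B$ are the sets
$$
Q_1=A\cap B,\quad Q_2=A\cap B^*,\quad Q_3=A^*\cap B,\quad Q_4=A^*\cap B^*.
$$
The cuts are {\em nested} if some corner is empty.

\begin{lem}\label{subadd}
For any two cuts, $E(A\triangle B)<E(A)+E(B)$. If they are not nested, then also
$$
E(Q_1)+E(Q_4)<E(A)+E(B),\qquad E(Q_2)+E(Q_3)<E(A)+E(B).
$$
\end{lem}
\begin{proof}
Put $c_{ij}=c(Q_i,Q_j)$. Expanding each energy as $E(Y)=c(Y,Y^*)$ gives
\begin{align*}
E(Q_1)+E(Q_4)&=E(A)+E(B)-2c_{23},\\
E(Q_2)+E(Q_3)&=E(A)+E(B)-2c_{14},\\
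E(A\triangle B)&=E(A)+E(B)-2c_{14}-2c_{23}.
\end{align*}
Lemma \ref{positive} now gives the second assertion. If $c_{14}=c_{23}=0$, then one of $Q_1,Q_4$ and one of $Q_2,Q_3$ are empty. The union of two such corners is one of $A,A^*,B,B^*$, so this cannot happen.
\end{proof}

\section{The energy gap}

In this section we prove Part 1 of Theorem \ref{main}. We may assume $\la>0$. Let $\varphi$ be adapted to the cut $A$, and set
$$
P=\int_M\cos^2(\pi\varphi)|\nabla\varphi|^2,\qquad Q=\int_M\sin^2(\pi\varphi)|\nabla\varphi|^2 .
$$
Then $P+Q=E(\varphi)$. The function $f=\sin(\pi\varphi)$ has compact support, so $\la\int f^2\le\pi^2P$. For each regular value $s\in(0,1)$, the region $\{\varphi\ge s\}$ is admissible in the definition of $a(A)$. The coarea formula and the Cauchy--Schwarz inequality give
$$
\frac{a(A)}2=a(A)\int_0^1\sin^2(\pi s)\,ds\le\int_Mf^2|\nabla\varphi|\le\pi\sqrt{\frac{PQ}{\la}}\le\frac{\pi E(\varphi)}{2\sqrt\la}.
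$$
This is the required inequality.

Suppose that $M$ has bounded geometry. There is $r>0$, depending only on the geometry, such that all $r$-balls are $2$-bilipschitz to the Euclidean $r$-ball. If $\Omega$ is admissible for $a(A)$, then both $\Omega$ and its complement contain an $r$-ball. By continuity, $\Omega$ contains exactly half of the volume of some $r$-ball. The relative isoperimetric inequality in this ball bounds $\Area(\partial\Omega)$ from below in terms of the geometry. Hence $e(M)\ge c_0\sqrt\la$.

Sharpness follows from the next example. \qed

\begin{example}\rm
Give $M=\R\times S^{n-1}$ the warped product metric in which $\{t\}\times S^{n-1}$ is a round sphere of area $\alpha(t)$, where $\alpha\ge\alpha(0)=1$. Let $A$ be one of the two ends. Projection to $\{0\}\times S^{n-1}$ shows that $a(A)=1$. Functions of $t$ show that $\Capa(A)\le(\int dt/\alpha)^{-1}$.

Fix $k\ge2$, and take $\alpha=1$ for $|t|\le1$ and $\alpha=\exp(2k(|t|-1))$ for $|t|\ge1$. Define $\kappa\in(0,\pi/2)$ by $\kappa\tan\kappa=k$. Let $u=\cos\kappa t$ for $|t|\le1$ and $u=\cos\kappa\cdot\exp(-k(|t|-1))$ for $|t|\ge1$. This is a positive $C^1$ function with $-\Delta u\ge\kappa^2u$, so $\la\ge\kappa^2$. Therefore
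$$
\frac{\Capa(A)}{\sqrt\la\,a(A)}\le\frac1{(2+1/k)\kappa}\longrightarrow\frac1\pi\qquad(k\to\infty).
$$
The metric can be smoothed with bilipschitz constant arbitrarily close to $1$, which changes this ratio arbitrarily little.

The square root in $e(M)\ge c_0\sqrt\la$ is also optimal. The metrics with $\alpha=\cosh^2(\eps t)$, $0<\eps\le1$, have uniformly bounded geometry. The function $1/\cosh(\eps t)$ shows that $\la\ge\eps^2$, while $e(M)\le\eps/2$.
\end{example}

\section{Geometry of cores}

\begin{assumption}
From now on, $M$ has infinitely many ends and $G$ acts on it isometrically and cocompactly. We write $e=e(M)>0$.
\end{assumption}

\begin{dfn}
The {\em core} of a cut $A$ is $Z(A)=\{x\in M:1/3\le h_A(x)\le2/3\}$.
\end{dfn}

The core is compact and nonempty. We have $Z(A^*)=Z(A)$, $h_{gA}=h_A\circ g^{-1}$ and $Z(gA)=gZ(A)$. On a connected set which misses $Z(A)$, either $h_A<1/3$ everywhere or $h_A>2/3$ everywhere.

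\begin{lem}\label{cover}
There is a constant $C$ such that every core $Z(A)$ is covered by at most $C\,E(A)$ balls of radius $2$.
\end{lem}
\begin{proof}
The function $f=\min(h_A,1-h_A)\in W$ has energy $E(A)$. By the gradient estimate for $h_A$ and $1-h_A$, we have $f\ge\exp(-C_0)/3$ on the unit ball about each point of $Z(A)$. Take a maximal $2$-separated subset of $Z(A)$. The open unit balls about its points are disjoint, and their volumes are bounded below. Since $\int f^2\le E(A)/\la$, there are at most $C\,E(A)$ of them.
\end{proof}

\begin{lem}\label{finite}
A compact set $K$ contains the cores of only finitely many cuts.
\end{lem}
\begin{proof}
Enlarge $K$ to a compact region with smooth boundary, so that $M\setminus K$ has finitely many components. If $Z(A)\subset K$, then $1_A$ is constant on the ends of each component.
\end{proof}

\begin{lem}\label{far}
Suppose that $Z(A)$ and $Z(B)$ lie in disjoint connected sets $K_A$ and $K_B$. Then exactly one corner of $A,B$ is empty.
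\end{lem}
\begin{proof}
Replacing the cuts by their complements if necessary, assume that $h_A<1/3$ on $K_B$ and $h_B<1/3$ on $K_A$. Consider the open set
$$
U=\{x\in M:h_A(x)>2/3,\ h_B(x)>2/3\}.
$$
At a boundary point of $U$, one of the two functions would equal $2/3$, which forces the other to be less than $1/3$. So $U$ has no boundary. It misses $K_A$, hence it is empty, and $A\cap B=\emptyset$. The corners $A\cap B^*=A$ and $A^*\cap B=B$ are nonempty. So is $A^*\cap B^*$, because $h_A+h_B<1$ on $Z(A)$.
\end{proof}

\begin{lem}\label{decay}
For any cuts $A,B$, we have $E(h_A,h_{gB})\to0$ as $d(o,go)\to\infty$.
\end{lem}
\begin{proof}
Approximate $dh_A$ and $dh_B$ in $L^2$ by forms with compact support.
\end{proof}

\section{Compactness theorem}

We now prove Theorem \ref{compact}. By Lemma \ref{cover}, each $Z(A_n)$ is covered by a bounded number of balls of radius $2$. Pass to a subsequence in which this number is constant and the distance between any two centers either stays bounded or tends to infinity. Group the centers accordingly. By cocompactness, we obtain a number $R$ and elements $g_{n,1},\dots,g_{n,l}\in G$ with
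$$
Z(A_n)\subset\bigcup_{i=1}^lg_{n,i}D(o,R),\qquad d(g_{n,i}o,g_{n,j}o)\to\infty\quad(i\ne j).
$$

Choose a compact region $K$ with smooth boundary whose interior contains $D(o,R)$. Let $U_1,\dots,U_q$ be the components of $M\setminus\operatorname{int}K$. In each $U_j$ choose a compact connected set $P_j$ containing $\partial U_j$. Put $K'=K\cup P_1\cup\dots\cup P_q$. Discarding finitely many $n$, we may assume that the sets $g_{n,i}K'$, $1\le i\le l$, are pairwise disjoint. Then every $g_{n,i}P_j$ misses $Z(A_n)$.

Fix a smooth function $\psi$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. The function $\varphi_n=\psi\circ h_{A_n}$ is adapted to $A_n$, and $d\varphi_n$ is supported in $Z(A_n)$. On $g_{n,i}P_j$ it takes a constant value $\theta_{n,i,j}\in\{0,1\}$. After passing to a subsequence, $\theta_{n,i,j}=\theta_{i,j}$ does not depend on $n$. Define
$$
\varphi_{n,i}=\varphi_n\ \text{ on }g_{n,i}K,\qquad\varphi_{n,i}=\theta_{i,j}\ \text{ on }g_{n,i}U_j .
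$$
This function is smooth. It is adapted to $g_{n,i}B_i$, where $B_i$ is the set of ends of those $U_j$ for which $\theta_{i,j}=1$. By construction $d\varphi_n=\sum_id\varphi_{n,i}$, so $\varphi_n-\sum_i\varphi_{n,i}$ is a constant $\nu_n$. Evaluating at the ends, we see that $\nu_n$ is an integer and
\begin{equation}\label{sum}
1_{A_n}=\nu_n+\sum_{i=1}^l1_{g_{n,i}B_i}.
\end{equation}
If some $B_i$ is empty or is all of $\Ends(M)$, we absorb its term into $\nu_n$. At least one term remains, since $A_n$ is a cut. Taking harmonic extensions proves Part 1.

Fix $i$ and a compact connected set $L\subset M$. For $j\ne i$, the sets $g_{n,j}^{-1}g_{n,i}L$ leave every compact set. So Part 1 shows that, on $L$, the function $h_{A_n}\circ g_{n,i}-h_{B_i}$ is uniformly within $o(1)$ of an integer. Its absolute value is at most $\max_L\max(h_{B_i},1-h_{B_i})<1$. Hence the integer is $0$ for large $n$, which proves Part 2.

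Part 1 and Lemma \ref{decay} give $E(A_n)\to\sum_iE(B_i)$. If $l=1$, then (\ref{sum}) forces $\nu_n=0$ and $A_n=g_{n,1}B_1$. In general, reducing (\ref{sum}) modulo $2$, we get
\begin{equation}\label{mod2}
A_n\ \text{ or }\ A_n^*\ \text{ equals }\ g_{n,1}B_1\,\triangle\cdots\triangle\,g_{n,l}B_l .
\end{equation}
Energy is subadditive under $\triangle$ on all clopen sets, and strictly so on cuts, by Lemma \ref{subadd}. If $l\ge2$, applying the strict inequality to the first two terms yields $E(A_n)<\sum_iE(B_i)$. \qed

\medskip
We recover the properness theorem of \cite{Kap}.

\begin{cor}
The sublevel sets of $E$ in $H(M)/G$ are compact.
\end{cor}
\begin{proof}
They are sequentially compact by Parts 2 and 3. They are also countable, since $\Ends(M)$ has countably many clopen subsets.
\end{proof}

\section{The energy spectrum}\label{spectrum}

In this section we prove Parts 2 and 3 of Theorem \ref{main}. Let $S$ be the closure of $\Si$. For $X\subset\R$, write $kX$ for the set of sums of $k$ elements of $X$, and $X'$ for the set of accumulation points of $X$.

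\begin{lem}\label{below}
Let $(A_n)$ be cuts of bounded energy in pairwise distinct orbits. Along a subsequence, $E(A_n)$ converges to a point of $l\Si$ for some $l\ge2$, and is strictly less than this limit. In particular, the limit lies in $\Si'$.
\end{lem}
\begin{proof}
In Theorem \ref{compact}, the case $l=1$ is excluded.
\end{proof}

Thus no infinite sequence of distinct orbits has non-increasing energy. It follows that $E$ is finite-to-one on $H(M)/G$ and that $\Si$ is well-ordered. Then $S$ is well-ordered too, because a strictly decreasing sequence in $S$ can be perturbed to one in $\Si$.

\begin{lem}\label{glue}
Every point of $2\Si$ is a limit of smaller points of $\Si$.
\end{lem}
\begin{proof}
Take cuts $A,B$ and elements $g_n\in G$ with $d(o,g_no)\to\infty$. Apply Lemma \ref{far} to $A$ and $g_nB$, using a ball which contains $Z(A)\cup Z(B)$ and its translate by $g_n$. After passing to a subsequence and to complements, $A$ and $g_nB$ are disjoint and their union is a cut. By (\ref{union}), its energy is $E(A)+E(B)-2c(A,g_nB)$. The number $c(A,g_nB)$ is positive and tends to $0$, by Lemmas \ref{positive} and \ref{decay}.
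\end{proof}

\begin{lem}\label{derived}
We have $S=\bigcup_{l\ge1}l\Si$. For $k\ge1$, the $k$-th derived set of $S$ is $(k+1)S$.
\end{lem}
\begin{proof}
The set $\Si'=S'$ is closed, so Lemma \ref{glue} gives $2S\subset S'\subset S$. In particular $S$ is closed under addition. By Lemma \ref{below},
$$
S'\subset\bigcup_{l\ge2}l\Si\subset2S .
$$
This proves the first assertion and the equality $S'=2S$.

It remains to check that $(kS)'=(k+1)S$ for $k\ge2$. On one hand, $(k+1)S=(k-1)S+S'\subset(kS)'$. Conversely, take a convergent sequence of distinct sums of $k$ elements of $S$. Along a subsequence each of the $k$ summands converges. At least one of them is not eventually constant, so its limit lies in $S'=2S$.
\end{proof}

Enumerate $S$ in increasing order as $(s_\alpha)$. Since $S$ is closed, this enumeration is a homeomorphism from an ordinal onto $S$. The least point of the $k$-th derived set is therefore $s_{\omega^k}$, and Lemma \ref{derived} gives
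$$
s_{\omega^k}=(k+1)e\qquad(k\ge1).
$$
The points $s_{\alpha+1}$ are isolated in $S$, so they belong to $\Si$. Hence $\Si\cap[0,(k+1)e)$ has order type exactly $\omega^k$. As $(k+1)e\to\infty$, the order type of $\Si$ is $\omega^\omega$.

Finally, for $T<2e$ there are finitely many orbits of energy $\le T$, by Lemma \ref{below}. There are infinitely many orbits of energy $<2e$, by Lemma \ref{glue}. This completes the proof of Theorem \ref{main}. \qed

\section{Estimates on the Green function}\label{green}

In this section and the next, $G$ is discrete and acts freely, and $F$ is a bounded measurable fundamental domain. Let $p_t$ be the heat kernel of $\partial_t-\Delta$, and $X_t$ the Brownian motion with generator $\Delta$. The Green function
$$
\Ga(x,y)=\int_0^\infty p_t(x,y)\,dt
$$
is the kernel of $(-\Delta)^{-1}$ on $L^2(M)$. For $t\ge1$ and all $x,y$,
\begin{equation}\label{heat}
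p_t(x,y)\le C\exp(-\la t),\qquad p_t(x,y)\le C\,\Ga(x,y).
\end{equation}
The first bound follows from the semigroup property and $\sup_xp_1(x,x)<\infty$. For the second, integrate over $s\in[t+1,t+2]$ the parabolic Harnack inequality $p_t(x,y)\le Cp_s(x,y)$ of Li and Yau \cite{LY}.

\begin{thm}[Kaimanovich \cite{Kai}; see also \cite{Led}]\label{shannon}
There is a constant $\beta$, the {\em entropy} of $M$, such that for almost every $x$ and almost every Brownian path starting at $x$,
$$
-\frac1t\log p_t(x,X_t)\to\beta\qquad(t\to\infty).
$$
\end{thm}

By (\ref{heat}), $\beta\ge\la>0$. We write $\asymp$ for equality up to bounded positive factors.

\begin{lem}\label{volume}
For all $x$ and $\eps>0$, we have $\Vol\{\Ga(x,\cdot)\ge\eps\}\le1/(\la\eps)$. Moreover, as $\eps\to0$,
$$
\#\{g\in G:\Ga(o,go)\ge\eps\}\asymp1/\eps .
$$
\end{lem}
\begin{proof}
Let $\Ga_\Omega$ be the Dirichlet Green function, with pole $x$, of a bounded smooth domain $\Omega$. The function $\min(\Ga_\Omega,\eps)$, extended by zero, lies in $W$ and has energy $\eps$. By (\ref{poincare}), $\Vol\{\Ga_\Omega>\eps\}\le1/(\la\eps)$. Exhausting $M$ and then approximating $\eps$ from below gives the first assertion.

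Put $u=\Ga(o,\cdot)$. The volume bound and the gradient estimate imply that $u\to0$ at infinity. So $\nabla u$ has flux of absolute value $1$ through each regular level. By the coarea formula and the gradient estimate, for small $\eps$,
$$
\eps=\int_{\{\eps<u<2\eps\}}|\nabla u|^2\le4C_0^2\eps^2\Vol\{u>\eps\}.
$$
Thus $\Vol\{u\ge\eps\}\asymp1/\eps$. For all but finitely many $g$, the gradient estimate gives $u\asymp u(go)$ on $gF$, uniformly in $g$. The second assertion follows.
\end{proof}

\begin{lem}\label{occupation}
Let $w_1,w_2\ge0$ be continuous $G$-invariant functions on $M$. Then
$$
\lim_{\eps\to0}\frac1{\log(1/\eps)}\int_Fw_1(x)\int_{\{\Ga(x,\cdot)\ge\eps\}}\Ga(x,y)w_2(y)\,dy\,dx=\frac1{\beta V}\int_Fw_1\int_Fw_2 .
$$
\end{lem}
\begin{proof}
Fix $x$ for which Theorem \ref{shannon} holds. We claim that
\begin{equation}\label{speed}
-\frac1t\log\Ga(x,X_t)\to\beta\quad\text{in probability}.
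\end{equation}
The upper bound follows from the second inequality in (\ref{heat}). For the lower bound, fix $\gamma>0$ and consider the set of $y$ with
$$
\Ga(x,y)\ge\exp(-(\beta-2\gamma)t),\qquad p_t(x,y)\le\exp(-(\beta-\gamma)t).
$$
By Lemma \ref{volume}, $X_t$ lies in this set with probability at most $\exp(-\gamma t)/\la$. The second condition holds at $y=X_t$ with probability tending to $1$. So the first holds with probability tending to $0$, which proves (\ref{speed}).

Put $L=\log(1/\eps)$. Substituting $t=sL$ in the definition of $\Ga$, we get
$$
\frac1L\int_{\{\Ga(x,\cdot)\ge\eps\}}\Ga(x,y)w_2(y)\,dy=\int_0^\infty{\mathbb E}_x\big[w_2(X_{sL});\ \Ga(x,X_{sL})\ge\eps\big]\,ds .
$$
Brownian motion on the closed manifold $M/G$ equidistributes, so ${\mathbb E}_xw_2(X_t)\to V^{-1}\int_Fw_2$. By (\ref{speed}), the integrand on the right tends to $V^{-1}\int_Fw_2$ for $0<s<1/\beta$, and to $0$ for $s>1/\beta$.

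The integrand is always at most $\sup w_2$. For $s\ge1/\la$ and $L\ge\max(1,\la)$, Lemma \ref{volume} and (\ref{heat}) bound it by a constant times
$$
\exp(L(1-\la s))\le\exp(1-\la s).
$$
These bounds do not depend on $x$. Dominated convergence in $(x,s)$ finishes the proof.
\end{proof}

We now express $c(A,B)$ through $\Ga$. Fix a smooth concave function $\eta$ on $[0,1]$ with $\eta(u)=\eta(1-u)$ and $\eta(u)=u$ for $u\le1/3$. For a cut $A$ put
$$
f_A=\eta\circ h_A\in W,\qquad\sigma_A=-\Delta f_A=-\eta''(h_A)|\nabla h_A|^2 .
$$
The function $\sigma_A$ is smooth, nonnegative and supported in $Z(A)$, and $\sigma_{A^*}=\sigma_A$. For any two cuts set
$$
J(A,B)=\iint\Ga(x,y)\sigma_A(x)\sigma_B(y)\,dx\,dy .
$$
Since $f_A=(-\Delta)^{-1}\sigma_A$, this equals $\int f_A\sigma_B=E(f_A,f_B)$.

\begin{lem}\label{coulomb}
We have $\int_M\sigma_A=2E(A)$. If $A,B$ are disjoint cuts with disjoint cores, then $c(A,B)=J(A,B)$.
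\end{lem}
\begin{proof}
The function $\eta'(h_A)-(1-2h_A)$ lies in $W$. By (\ref{orth}),
$$
\int\sigma_A=-E(\eta'(h_A),h_A)=-E(1-2h_A,h_A)=2E(A).
$$
The function $h_B-f_B$ is supported in $\{h_B\ge1/3\}$. On this set $h_A<1/3$: since $h_A+h_B\le1$, a point where both functions are at least $1/3$ would lie in both cores. So $h_A=f_A$ near this set. Using (\ref{orth}) twice,
$$
E(h_A,h_B)=E(h_A,h_B-f_B)=E(f_A,h_B-f_B)=-E(f_A,f_B).\qedhere
$$
\end{proof}

\section{Counting theorem}

In this section we prove Theorem \ref{count}. By Lemma \ref{derived}, the hypothesis on $\tau$ means that $\tau\in2S\setminus3S$. In particular $\tau\in2\Si$. Let $\cL$ be the set of cuts $A$ with $\tau-E(A)\in\Si$. It consists of finitely many orbits. Otherwise Lemma \ref{below} would give $s\in2S$ with $\tau-s\in S$, so that $\tau\in3S$. Hence the cores of the cuts in $\cL$ have uniformly bounded diameter. Define
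\begin{align*}
\cP&=\{(A,B)\in\cL\times\cL:E(A)+E(B)=\tau\},\\
\cP_r&=\{(A,B)\in\cP:\dist(Z(A),Z(B))>r\},\\
\cD_r&=\{(A,B)\in\cP_r:A\cap B=\emptyset\},\\
\cY&=\{\text{cuts }Y:\tau-\delta\le E(Y)<\tau\}.
\end{align*}
For each $r$, the set $\cP\setminus\cP_r$ consists of finitely many orbits. Let $r$ be large. By Lemma \ref{far}, exactly one of the four pairs obtained from $(A,B)\in\cP_r$ by taking complements lies in $\cD_r$. This defines an equivariant four-to-one map $\cP_r\to\cD_r$ which preserves $J$. For $(A,B)\in\cD_r$, the union $A\cup B$ is a cut, and (\ref{union}) and Lemma \ref{coulomb} give
\begin{equation}\label{deficit}
\tau-E(A\cup B)=2J(A,B).
\end{equation}
This number lies in $(0,\delta]$ when $r$ is large, by Lemmas \ref{positive} and \ref{decay}. We obtain an equivariant map
$$
\Phi:\cD_r\times\{+,-\}\to\cY,\qquad\Phi(A,B,+)=A\cup B,\quad\Phi(A,B,-)=(A\cup B)^* .
$$

\begin{lem}\label{pairs}
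For large $r$, the map $\Phi$ is exactly two-to-one onto its image, and the image omits only finitely many orbits of $\cY$.
\end{lem}
\begin{proof}
Suppose that cuts $Y_n\in\cY$ in distinct orbits are omitted, and apply Theorem \ref{compact} to them. Then $l\ge2$, and the limit of the energies lies in $\Si'\cap[\tau-\delta,\tau]=\{\tau\}$. Since $\tau\notin3S$, we have $l=2$. So $(g_{n,1}B_1,g_{n,2}B_2)\in\cP_r$ for large $n$. By (\ref{mod2}), $Y_n$ is in the image of $\Phi$, a contradiction.

The triples $(A,B,\pm)$ and $(B,A,\pm)$ have the same image. Suppose that there are other coincidences for arbitrarily large $r$. Then we have pairs $(A_n,B_n)$ and $(A_n',B_n')$ in $\cD_{r_n}$, with $r_n\to\infty$ and $\{A_n,B_n\}\ne\{A_n',B_n'\}$, such that $A_n'\cup B_n'$ equals $A_n\cup B_n$ or its complement. After translating and passing to a subsequence, $A_n=A$ is fixed and the same alternative holds for all $n$.

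Recall that $\cL$ has finitely many orbits. So if the cores of a sequence in $\cL$ leave every compact set, the harmonic functions subconverge locally uniformly to the constant $0$ or $1$. The limit is $0$ if the cuts are disjoint from a fixed cut. Thus $h_{B_n}\to0$, and $h_{A_n'}+h_{B_n'}$ converges to $h_A$ or to $1-h_A$.

This limit is not constant. So along a subsequence one of the two cores, say $Z(A_n')$, stays in a compact set. By Lemma \ref{finite}, we may assume that $A_n'=A'$ is fixed. Then $h_{B_n'}\to0$. In the first alternative we get $A'=A$, and hence $B_n'=B_n$, which was excluded. In the second we get $A'=A^*$, and hence $B_n\subset A'\subset(A\cup B_n)^*$, which is absurd.
\end{proof}

For a $G$-set $X$ with finite stabilizers and an invariant function $\phi$, write
$$
\sum\nolimits^G_X\phi=\sum_{[x]\in X/G}\frac{\phi(x)}{|G_x|}.
$$
Pulling back along an equivariant $k$-to-one surjection multiplies such a sum by $k$. Hence (\ref{deficit}) and Lemma \ref{pairs} give
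\begin{equation}\label{reduce}
\sum\nolimits^G_{\cY}(\tau-E)\,1_{\{\tau-E\ge\eps\}}=\frac12\sum\nolimits^G_{\cP_r}J\,1_{\{J\ge\eps/2\}}+O(1).
\end{equation}
They also show that the number of orbits in $\cY$ with $\tau-E\ge\eps$ is comparable, up to an additive constant, to the number of orbits in $\cP_r$ with $J\ge\eps/2$.

The cores in question have bounded diameter, and the masses $\int\sigma_A$ lie in $[2e,2\tau]$. So for large $r$, the gradient estimate in each variable of $\Ga$ gives a constant $C_1$ with
\begin{equation}\label{harnack}
C_1^{-1}J(A,B)\le\Ga(x,y)\le C_1J(A,B)
\end{equation}
for $(A,B)\in\cP_r$, $x\in Z(A)$ and $y\in Z(B)$.

Every orbit in $\cP$ contains a pair $(A,gB)$ with $A,B$ taken from a fixed finite list, and it contains a bounded number of such pairs. As in (\ref{harnack}), $J(A,gB)\asymp\Ga(o,go)$ for all but finitely many $g$. By Lemma \ref{volume}, the number of orbits with $J\ge\eps/2$ is $\asymp1/\eps$. This is the first assertion of the theorem.

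For the second assertion, put
$$
J_\eps(A,B)=\iint_{\{\Ga\ge\eps\}}\Ga(x,y)\sigma_A(x)\sigma_B(y)\,dx\,dy\le J(A,B).
$$
By (\ref{harnack}), on $\cP_r$ we have
\begin{equation}\label{sandwich}
J_{C_1\eps}\le J\,1_{\{J\ge\eps\}}\le J_{\eps/C_1}.
\end{equation}
For $s\in\Si$, let $w_s$ be the sum of $\sigma_A$ over all cuts of energy $s$. These cuts form finitely many orbits, so the sum is locally finite and defines a smooth invariant function. By Lemma \ref{coulomb}, $\int_Fw_s=2s\,m(s)$. Unfolding the sum over orbits gives
$$
\sum\nolimits^G_{\cP}J_\eps=\sum_{s+t=\tau}\int_Fw_s(x)\int_{\{\Ga(x,\cdot)\ge\eps\}}\Ga(x,y)w_t(y)\,dy\,dx .
$$
The outer sum is finite. By Lemma \ref{occupation},
$$
\sum\nolimits^G_{\cP}J_\eps\sim\frac4{\beta V}\Big(\sum_{s+t=\tau}s\,t\,m(s)\,m(t)\Big)\log\frac1\eps .
$$
Replacing $\cP$ by $\cP_r$ changes the left side by $O(1)$. Multiplying $\eps$ by a constant does not change the asymptotics. Now (\ref{sandwich}) and (\ref{reduce}) give the theorem. \qed

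\section{Trees at every energy level}\label{tree}

Gromov's argument shows that cuts of least energy are nested. We extend this to a family which generates all cuts. The definition below, and the corner argument in the proof, are modeled on the thin edge cuts of Dicks and Dunwoody \cite[Chapter II]{DD}; see also \cite{Dun2}. The existence of invariant nested generating sets is their theorem. What we add is that the harmonic energy selects such a set, with finitely many orbits below each level, although the set of all cuts has infinitely many orbits below $2e$.

\begin{dfn}
A cut $A$ is {\em thin} if it is not a Boolean combination of cuts of energy less than $E(A)$.
\end{dfn}

\begin{thm}
Suppose that $G$ is discrete.

1. Every cut $A$ is a Boolean combination of thin cuts of energy $\le E(A)$. Among the cuts separating two given ends there is one of least energy, and every such minimizer is thin.

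2. Any two thin cuts are nested.

3. For each $T\ge e$, the thin cuts of energy $\le T$ form finitely many orbits. They are the oriented edges of a tree on which $G$ acts with finite edge stabilizers and no fixed point.
\end{thm}
\begin{proof}
1. The first assertion follows by induction along the well-ordered set $\Si$, and the minimizers exist by Theorem \ref{main}. If a Boolean combination of cuts separates two ends, then so does one of these cuts. Hence the minimizers are thin.

2. Suppose that thin cuts $A,B$ with $E(A)\le E(B)$ are not nested. Note that $A^*$ and $B^*$ are thin as well. Since $B=Q_1\cup Q_3$, one of these two corners has energy $\ge E(B)$. Replacing $A$ by $A^*$ if necessary, assume that $E(Q_1)\ge E(B)$. By Lemma \ref{subadd}, $E(Q_4)<E(A)\le E(B)$. Thinness of $A^*=Q_3\cup Q_4$ and of $B^*=Q_2\cup Q_4$ now gives $E(Q_3)\ge E(A)$ and $E(Q_2)\ge E(B)$. This contradicts Lemma \ref{subadd}.

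3. Suppose that thin cuts $A_n$ of energy $\le T$ lie in distinct orbits. In Theorem \ref{compact} we then have $l\ge2$, so $E(B_i)<E(A_n)$ for all $i$ and large $n$. By (\ref{mod2}), $A_n$ is not thin. Thus there are finitely many orbits, and the cores have bounded diameter.

Let $A\subset B$ be cuts in our family. Fix a path from a point where $h_A>2/3$ to a point where $h_B<1/3$. If $A\subset Y\subset B$, then $h_A\le h_Y\le h_B$, so $Z(Y)$ meets this path. By Lemma \ref{finite}, the family contains only finitely many such $Y$.

By \cite[Theorem 2.1]{Dun1}, a nested family closed under complements and having this finite interval property is, in a natural way, the set of oriented edges of a tree. Inclusion of cuts corresponds to inclusion of half-trees. The stabilizer of an edge preserves a compact core, so it is finite. In particular, $G$ fixes no interior point of an edge.

Suppose that $G$ fixes a vertex $v$. Choose $A$ whose half-tree does not contain $v$. The translates of this half-tree are at the same distance from $v$, so any two are equal or disjoint. Hence $h_A+h_{gA}\le1$ for all $g\notin G_A$. Pick $x$ with $h_A(x)>1/2$. The set $\{h_A>1/2\}$ contains arbitrarily large balls, so it contains $gx$ for infinitely many $g$. For such $g\notin G_A$ we get $h_A(gx)+h_{gA}(gx)>1$, a contradiction.
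\end{proof}

For $T=e$ we recover the splitting of $G$ over a finite subgroup, which is Stallings' theorem for groups with infinitely many ends.

\end{document}
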